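\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\Omega}
\newcommand{\mE}{\mathcal E}
\newcommand{\mW}{\mathcal W}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal energy estimates for convex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal form of the inequality which describes the range of the
complex Monge-Amp\`ere operator on the classes $\mE_\chi(\W)$ with $\chi$
convex. We also determine the best constant in the Cegrell--Persson energy
inequality for $0<p<1$, in every dimension and on every bounded hyperconvex
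domain.
\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $\W$ is a bounded hyperconvex domain in $\C^n$, $n\ge1$.
We write $\mE_0(\W)$ for the bounded plurisubharmonic (psh) functions which
tend to $0$ at $\partial\W$ and have finite Monge-Amp\`ere mass, and $\mE(\W)$
for Cegrell's domain of definition of $(dd^c\cdot)^n$ \cite{Ce 2}. A
\emph{convex weight} is a continuous convex increasing function
$\chi:\R^-\to\R^-$ with $\chi(-\infty)=-\infty$. Put
$$
E_\chi(u)=\int_\W-\chi(u)\,(dd^cu)^n,\qquad e_p(u)=\int_\W(-u)^p(dd^cu)^n .
$$
The class $\mE_\chi(\W)$ consists of the psh limits of decreasing sequences in
$\mE_0(\W)$ along which $E_\chi$ is bounded. For $\chi(t)=-(-t)^p$ it is the
class $\mE^p(\W)$ of \cite{Ce 1}.

S.~Benelkourchi \cite[Theorem C]{B 1} showed that a positive measure $\mu$ is
the Monge-Amp\`ere measure of a function in $\mE_\chi(\W)$ exactly when, for
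some $C>0$,
\begin{equation}\label{ben}
\int_\W-\chi(u)\,d\mu\le C\max\big(1,E_\chi(u)^{1/n}\big),
\qquad\forall u\in\mE_0(\W).
\end{equation}
(The proof of sufficiency requires $n\ge2$.) Criteria of this kind have since
been obtained with boundary values \cite{B 2}, for other weights \cite{S},
\cite{Q}, and on compact K\"ahler manifolds \cite{DV}, \cite{DDL}, where the
question goes back to \cite{GZ}. The closest estimate to ours is in the proof
of \cite[Theorem 3.1]{Q}. Optimizing a parameter there already replaces the
exponent $1/n$ by $1/(n+1)$, and by $p/(n+p)$ if
$|\chi(2t)|\le2^p|\chi(t)|$, with constants which are not sharp.

Our purpose is to find the optimal bound itself, that is, for $a,b>0$,
$$
F_\chi(a,b):=\sup\Big\{\int_\W-\chi(u)(dd^cv)^n\ ;\ u,v\in\mE_0(\W),\
E_\chi(u)\le a,\ E_\chi(v)\le b\Big\}.
$$
For $0<p\le1$ let $\mW_p$ be the set of weights $\chi(t)=-H((-t)^p)$, where
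$H:\R^+\to\R^+$ is continuous, concave, increasing and unbounded. These sets
increase with $p$, and $\mW_1$ is the set of all convex weights. Define
\begin{equation}\label{alpha}
\alpha=\alpha(n,p):=\sup_\gamma\int_0^1\gamma'(s)^n\,d\big(s^p-\gamma(s)^p\big),
\qquad
D(n,p):=\frac{n+p}{n}\Big(\frac{n\alpha}{p}\Big)^{\frac p{n+p}},
\end{equation}
where $\gamma$ runs over the concave increasing Lipschitz functions on $[0,1]$
with $\gamma(0)=0$. We shall see that
$$
0<\alpha(n,p)\le\alpha(n,1)=c_n:=\frac{n^n}{(n+1)^{n+1}}\le\frac14 ,
$$
and that for $p<1$ the number $\alpha$ is read off from one trajectory of an
explicit planar vector field (Theorem \ref{power}). Finally set
$$
\Phi_p(a,b):=\inf_{\beta\ge1}\big(\beta b+\alpha\beta^{-n/p}a\big)=
\begin{cases}
b+\alpha a&\text{if } n\alpha a\le pb,\\[2pt]
D(n,p)\,a^{\frac p{n+p}}\,b^{\frac n{n+p}}&\text{if } n\alpha a\ge pb.
\end{cases}
$$
The main result is proved in sections 5 and 6.\\

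\noindent{\bf Theorem A.} {\it Let $0<p\le1$ and $\chi\in\mW_p$. A positive
Borel measure $\mu$ equals $(dd^c\f)^n$ for a (unique) $\f\in\mE_\chi(\W)$ if
and only if there is $b\ge0$ such that
$$
\int_\W-\chi(u)\,d\mu\le\Phi_p\big(E_\chi(u),b\big),\qquad\forall u\in\mE_0(\W),
$$
and one can then take $b=E_\chi(\f)$. The function $\Phi_p$ cannot be lowered
at any point: for $\chi(t)=-\log(1+(-t)^p)$ one has $F_\chi=\Phi_p$, whatever
the domain $\W$.}\\

Taking $p=1$ we get, for every convex weight,
$$
F_\chi(a,b)\le
\begin{cases}
b+c_na&\text{if } a\le(1+\frac1n)^{n+1}b,\\[2pt]
a^{\frac1{n+1}}\,b^{\frac n{n+1}}&\text{if } a\ge(1+\frac1n)^{n+1}b.
\end{cases}
$$
The second line is an equality for each convex weight with $\chi(0)=0$ and
$\chi'(0^-)<\infty$ (Proposition \ref{optimal}).

The heart of the proof is the case $\chi(t)=-(-t)^p$, treated in section 4.
It is tied to the H\"older type inequality of U.~Cegrell and L.~Persson
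\cite{CP}, \cite{P}, which was extended to $0<p<1$ in \cite{ACP}. The constant
in that inequality is $1$ for $p=1$, and P.~\AA hag and R.~Czy\.z \cite{AC}
showed that it must exceed $1$ otherwise. To our knowledge its best value was
not known for any $p<1$.\\

\noindent{\bf Theorem B.} {\it Let $0<p<1$ and $u_0,\dots,u_n\in\mE^p(\W)$.
Then
$$
\int_\W(-u_0)^p\,dd^cu_1\wedge\dots\wedge dd^cu_n\le
D(n,p)\,e_p(u_0)^{\frac p{n+p}}\prod_{j=1}^ne_p(u_j)^{\frac1{n+p}} .
$$
On every $\W$, equality is attained by nonzero functions of $\mE_0(\W)$.}\\

We do not obtain the exact value of $F_\chi$ for each individual convex
weight. In section 5 we do determine its linear majorants up to the factor
$1+c_n$, which is at most $5/4$ and tends to $1$ as $n\to\infty$.\\

\noindent{\bf Theorem C.} {\it Let $\chi$ be a convex weight with $\chi(0)=0$,
let $h(t)=-\chi(-t)$ and $\tau,\beta\ge0$. If $F_\chi(a,b)\le\tau a+\beta b$
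for all $a,b>0$, then
\begin{equation}\label{elem}
h(x)\le\tau\,(x/y)^nh(x)+\beta h(y),\qquad\forall x,y>0.
\end{equation}
Conversely, \eqref{elem} implies $F_\chi(a,b)\le(1+c_n)(\tau a+\beta b)$ for
all $a,b>0$.}\\

The extremal functions in Theorem B are functions of a pluricomplex Green
function. To compare arbitrary psh functions with them, we start from
Hilbert's invariant integral for a field of extremals of \eqref{alpha}, a
classical tool of the calculus of variations. We embed it in a chain of $n+1$
differential forms in the plane, which leads from $(dd^cv)^n$ to $(dd^cu)^n$
by Stokes' theorem (section 3). The intermediate forms are not closed, but the
concavity of the extremals gives the resulting terms the right sign.

\section{The class $\mE_0(\W)$}
We collect here the tools that we need. We normalize $d^c$ by
$(dd^c\log|z|)^n=\delta_0$. If $u,v$ are nonpositive psh functions we write
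$U=-u$ and $V=-v$, and for a weight $\chi$ we write $h(t)=-\chi(-t)$.

If $u\in\mE(\W)$ and $c>0$, the Monge-Amp\`ere measures of $u$ and
$\max(u,-c)$ agree on $\{u>-c\}$ (\cite{BT 2}, \cite{BGZ}). If
$u\in\mE_0(\W)$ they also have the same total mass, so that
\begin{equation}\label{trunc}
e_p(\max(u,-c))=\int_\W\min(U,c)^p\,(dd^cu)^n .
\end{equation}

The next lemma lets us integrate by parts as if all functions were smooth.

\begin{lem}\label{reg}
Let $u\in\mE_0(\W)$, let $v\le-\delta<0$ be bounded and psh, and let $F(s,t)$
be continuous on $[0,\infty)\times[\delta,\infty)$ and zero for $s\le\ep$,
where $\ep>0$. Let $u_j\searrow u$, $v_j\searrow v$ be the standard
regularizations on a neighborhood of the compact set
$K=\overline{\{u<-\ep\}}$. Then $F(U_j,V_j)$ is supported in $K$ and, for
$0\le k\le n$,
$$
\int F(U_j,V_j)(dd^cu_j)^k\wedge(dd^cv_j)^{n-k}\longrightarrow
\int F(U,V)(dd^cu)^k\wedge(dd^cv)^{n-k}.
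$$
\end{lem}
\begin{proof}
We have $0\le U_j\le U$ and $\delta\le V_j\le V$, which gives the support.
The functions $F(U_j,V_j)$ are uniformly bounded and converge in capacity to
the quasicontinuous function $F(U,V)$. The convergence theorem of Bedford and
Taylor (\cite{BT 1}, \cite{BT 2}) therefore applies.
\end{proof}

Our examples are built from the pluricomplex Green function $G$ of $\W$ with
a fixed pole. By \cite{Dem}, $G$ is a continuous psh exhaustion with values in
$[-\infty,0)$, the measure $(dd^cG)^n$ is the Dirac mass at the pole, and the
image of $dG\wedge d^cG\wedge(dd^cG)^{n-1}$ under $-G$ is Lebesgue measure on
$(0,\infty)$. Let $\mathcal P$ be the set of concave increasing Lipschitz
functions on $\R^+$ which vanish at $0$ and are eventually constant. For
$f\in\mathcal P$ put $u_f=-f(-G)\in\mE_0(\W)$. Then, for continuous $\theta$,
\begin{equation}\label{radial}
\int_\W\theta(-G)\,(dd^cu_f)^n=\int_{(0,\infty)}\theta\;d\big(-(f')^n\big).
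\end{equation}
This follows from the chain rule if $f$ is smooth, and by approximation in
general. If $\theta$ is absolutely continuous and $\theta(0)=0$, the right
hand side equals $\int_0^\infty(f')^n\,d\theta$.

The following inequality is due to C.H.~Lu and A.~Zeriahi
\cite[Corollary 3.7]{LZ} for functions of $\mE^1(\W)$. We include a direct
proof.

\begin{lem}\label{picone}
If $u\in\mE_0(\W)$ and $v<0$ is bounded and psh, then
$$\int_\W U^{n+1}V^{-n}(dd^cv)^n\le e_1(u).$$
\end{lem}
\begin{proof}
By monotone convergence we may assume $v\le-\delta<0$. Put $\rho=U/V$ and
$T=(dd^cv)^k\wedge(dd^cu)^{n-1-k}$ with $0\le k<n$. Let $\theta$ be smooth,
increasing and zero near $0$. For smooth $u,v$ we have
$d(V^2d^c\rho)\wedge T=(U\,dd^cv-V\,dd^cu)\wedge T$, hence
$$
\int\theta(\rho)\,(U\,dd^cv-V\,dd^cu)\wedge T
=-\int\theta'(\rho)V^2\,d\rho\wedge d^c\rho\wedge T\le0 .
$$
By Lemma \ref{reg} the left hand side is nonpositive in general. Letting
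$\theta(\rho)$ increase to $\rho^{k+1}$, we find that
$\int U^{k+1}V^{-k}(dd^cv)^k\wedge(dd^cu)^{n-k}$ is a nonincreasing function
of $k\in\{0,\dots,n\}$.
\end{proof}

We shall use this lemma together with the elementary inequality
\begin{equation}\label{young}
s-t\le c_n\,s^{n+1}t^{-n},\qquad s\ge0,\ t>0 .
\end{equation}

\section{Chains of differential forms}
In this section we give a criterion, involving only functions of two real
variables, for an inequality between $(dd^cu)^n$ and $(dd^cv)^n$. Let
$\Pi=\{(s,t)\in\R^2;\ t>0\}$, oriented by $ds\wedge dt$.

\begin{pro}\label{chain}
Let $A,B$ be locally Lipschitz functions on $\Pi$, and let
$\omega_k=P_k\,ds+Q_k\,dt$, $0\le k\le n$, be forms with locally bounded
coefficients. Assume that all of them vanish on $\{s\le t\}$ and that
\begin{enumerate}
\item $\omega_0=dB$ and $\omega_n=-dA$;
\item $\partial_sQ_k-\partial_tP_k\le0$ as a distribution, for $0<k<n$;
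\item $\omega_k(\xi)\,\xi_2-\omega_{k+1}(\xi)\,\xi_1\ge0$ almost everywhere,
for all $\xi=(\xi_1,\xi_2)\in\R^2$ and $0\le k<n$.
\end{enumerate}
Then for every $u\in\mE_0(\W)$ and every bounded psh $v\le-\delta<0$,
$$
\int_\W A(U,V)(dd^cu)^n+\int_\W B(U,V)(dd^cv)^n\ge0 .
$$
\end{pro}
\begin{proof}
Conditions (1)--(3) are preserved by convolution with a nonnegative kernel.
If the kernel has small support, the regularized data are smooth near
$\{t\ge\delta\}$ and vanish there for $s\le\delta/2$. The regularizations of
$A$ and $B$ converge locally uniformly. So we may assume that the data are
smooth, and then, by Lemma \ref{reg}, that $u$ and $v$ are smooth. We keep the
notation $\omega_k$ for the pull-back by $(U,V)$, which has compact support.

Put $T_k=(dd^cu)^k\wedge(dd^cv)^{n-1-k}$ and
$$
I_k=\int\omega_k\wedge d^cV\wedge T_k\quad(0\le k<n),\qquad
J_k=\int\omega_k\wedge d^cU\wedge T_{k-1}\quad(0<k\le n).
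$$
By (1) and Stokes' theorem, $I_0=\int B\,(dd^cv)^n$ and
$J_n=-\int A\,(dd^cu)^n$.

At each point the bilinear form $(df,dg)\mapsto df\wedge d^cg\wedge T_k$ is
symmetric and nonnegative. Hence (3) gives
$(\omega_k\wedge d^cV-\omega_{k+1}\wedge d^cU)\wedge T_k\ge0$, and so
$I_k\ge J_{k+1}$.

For $0<k<n$ let $S=(dd^cu)^{k-1}\wedge(dd^cv)^{n-1-k}$. Since
$dd^cU=-dd^cu$ and $dd^cV=-dd^cv$, we have
\begin{multline*}
d(\omega_k\wedge d^cU\wedge d^cV\wedge S)
=\omega_k\wedge d^cV\wedge T_k-\omega_k\wedge d^cU\wedge T_{k-1}\\
-(\partial_sQ_k-\partial_tP_k)\,dU\wedge d^cU\wedge dV\wedge d^cV\wedge S .
\end{multline*}
Integrating and using (2), we get $J_k\ge I_k$. Altogether
$I_0\ge J_1\ge I_1\ge\dots\ge J_n$, which is the assertion.
\end{proof}

\section{The homogeneous weights}
We first construct the extremal function for \eqref{alpha}. Let $0<p<1$. In
the variables $r=\log s$, $x=\gamma(s)/s$, $\kappa=\gamma'(s)$, the
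Euler--Lagrange equation is
\begin{equation}\label{ode}
\frac{dx}{dr}=\kappa-x,\qquad
\frac{d\kappa}{dr}=-\frac{(1-p)\,\kappa\,(1-\kappa^2x^{p-2})}{(n+1)m-(n-1)},
\qquad\text{where } m:=\kappa x^{p-1}.
\end{equation}

\begin{lem}\label{traj}
The system \eqref{ode} has a solution on $(-\infty,0]$ which tends to $(1,1)$
as $r\to-\infty$ and satisfies
$$
0<\kappa<x<1,\qquad \frac{d\kappa}{dr}<0,\qquad \frac n{n+1}\le m<1,
\qquad m(0)=\frac n{n+1}.
$$
\end{lem}
\begin{proof}
The linearization at the equilibrium $(1,1)$ has matrix
$$
\begin{pmatrix}-1&1\\-\frac12(1-p)(2-p)&1-p\end{pmatrix},
$$
whose determinant is $-p(1-p)/2<0$. So there is one positive eigenvalue
$\ell$, with eigenvector $(1,1+\ell)$. The branch of the unstable manifold
which leaves in the direction $-(1,1+\ell)$ starts in the region
$$
\mathcal R=\{0<\kappa<x<1,\ m>n/(n+1)\}.
$$
In $\mathcal R$ we have $n/(n+1)<m<x^p<1$, so the vector field is smooth near
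the compact set $\overline{\mathcal R}$. Also $\kappa^2x^{p-2}<x^p<1$. Thus
$x$ and $\kappa$ decrease, and $(x-\kappa)'>-(x-\kappa)$, so that $x-\kappa$
cannot vanish in finite time.

If the trajectory stayed in $\mathcal R$ for ever, it would converge to an
equilibrium with $x=\kappa<1$. There is none, because
$1-\kappa^2x^{p-2}=1-x^p>0$ at such a point. Hence it reaches the curve
$m=n/(n+1)$, and we take the first such time as $r=0$.
\end{proof}

Let $(x_1,\kappa_1)$ be the end point of this trajectory, and put
$$
\alpha_*=\frac{\kappa_1^n}{n+1}=c_n\,x_1^{n(1-p)}<c_n .
$$
Define $\gamma(0)=0$ and $\gamma(s)=s\,x(\log s)$ for $0<s\le1$, so that
$\gamma'(s)=\kappa(\log s)$. We continue $\gamma$ to $s\ge1$ by a different
rule:
\begin{equation}\label{tail}
\gamma'(s)=\kappa_1\,s^{-\frac{1-p}{n+1}},\qquad s\ge1 .
\end{equation}
Then $\gamma$ is $C^1$, increasing, Lipschitz and strictly concave, and
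$\gamma(s)/s$ decreases from $1$ to $0$ with nonzero derivative.

\begin{pro}\label{calib}
There are $A,B,\omega_0,\dots,\omega_n$ as in Proposition \ref{chain} with
$$
A(s,t)\le\alpha_*s^p,\qquad B(s,t)\le-(s^p-t^p)_+\qquad(s\ge0,\ t>0).
$$
Moreover $\int_0^1(\gamma')^n\,d(s^p-\gamma^p)=\alpha_*$.
\end{pro}
\begin{proof}
The curves $t=\lambda\gamma(s/\lambda)$, $\lambda>0$, foliate the sector
$\{0<t<s\}$. We call them leaves. Let $\kappa(s,t)$ be the slope of the leaf
through $(s,t)$, which depends only on $x=t/s$, and let $m=\kappa x^{p-1}$.
A dot denotes the derivative $\partial_s+\kappa\partial_t$ along the leaves.
The function $\kappa$ is continuous, and it is smooth with $\dot\kappa\le0$
in each of the sectors
$$
\Sigma_1=\{x_1<x<1\},\qquad\Sigma_2=\{0<x<x_1\}.
$$

\emph{The forms.} Put $\eta=dt-\kappa\,ds$ and
\begin{align*}
z&=ps^{p-1}(m-1),& w&=pt^{p-1}&&\text{in }\Sigma_1,\\
z&=-p\alpha_*s^{p-1}\kappa^{-n},& w&=-nz/\kappa&&\text{in }\Sigma_2 .
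\end{align*}
On the ray $x=x_1$ both lines give $z=-ps^{p-1}/(n+1)$ and $\kappa w=-nz$, so
$z$ and $w$ are continuous. In $\Sigma_1$ we have
$\kappa w+nz=ps^{p-1}((n+1)m-n)$. By Lemma \ref{traj}, therefore,
\begin{equation}\label{signs}
z\le0,\qquad\kappa w+nz\ge0\qquad\text{in }\{0<t<s\}.
\end{equation}
Define $\omega_k=0$ for $s\le t$ and, for $0<t<s$,
$$
\omega_k=\kappa^kz\,ds+Q_k\,\eta,\qquad Q_k=\kappa^{k-1}(\kappa w+kz).
$$
By \eqref{signs}, $Q_k\ge0$ for $0\le k\le n$. Using
$Q_{k+1}=\kappa Q_k+\kappa^kz$ and $\xi_2=\eta(\xi)+\kappa\xi_1$, we find
$$
\omega_k(\xi)\,\xi_2-\omega_{k+1}(\xi)\,\xi_1=Q_k\,\eta(\xi)^2\ge0 .
$$
This is condition (3).

\emph{The forms $\omega_0$ and $\omega_n$ are closed in each sector.} In
$\Sigma_1$ we have $\omega_0=d(t^p-s^p)$ and
$\omega_n=(L-\kappa L_\kappa)\,ds+L_\kappa\,dt$, where
$L(s,t,\kappa)=p(t^{p-1}\kappa^{n+1}-s^{p-1}\kappa^n)$. The coefficient of
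$ds\wedge dt$ in $d\omega_n$ is
\begin{multline*}
L_{\kappa\kappa}\dot\kappa+L_{\kappa s}+\kappa L_{\kappa t}-L_t\\
=np\,\kappa^{n-2}s^{p-2}\Big[\big((n+1)m-(n-1)\big)s\dot\kappa
+(1-p)\kappa(1-\kappa^2x^{p-2})\Big],
\end{multline*}
which vanishes by \eqref{ode}.

In $\Sigma_2$ we have $\omega_n=-d(\alpha_*s^p)$ and
$\omega_0=-(n+1)q\kappa\,ds+nq\,dt$, where
$q=p\alpha_*s^{p-1}\kappa^{-n-1}$. The coefficient of $d\omega_0$ is
$n\dot q+\kappa^{-n}\partial_t(q\kappa^{n+1})$. The first term vanishes by
\eqref{tail}, and the second by the definition of $q$.

\emph{The intermediate forms.} Since
$\omega_k=\kappa^k\omega_0+k\kappa^{k-1}z\eta$ and $d\omega_0=0$, we have in
each sector
$$
d\omega_k=k\kappa^{k-1}\big(d\kappa\wedge\omega_0+d(z\eta)\big)
+k(k-1)\kappa^{k-2}z\,d\kappa\wedge\eta .
$$
The equation $d\omega_n=0$ shows that the expression in parentheses equals
$-(n-1)\kappa^{-1}z\,d\kappa\wedge\eta$. As
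$d\kappa\wedge\eta=\dot\kappa\,ds\wedge dt$, we obtain
$$
d\omega_k=-k(n-k)\,\kappa^{k-2}\,z\,\dot\kappa\;ds\wedge dt\le0 ,
$$
because $z\le0$ and $\dot\kappa\le0$.

\emph{The two rays.} The forms $\omega_k$ are continuous across $x=x_1$. As
$x\to1$ we have $\kappa\to1$ and $z\to0$, so $\omega_k$ tends locally
uniformly to $pt^{p-1}(dt-ds)$, whose restriction to the diagonal is zero.
Apply Green's formula to $\psi\omega_k$ on $\{x<x_1-\ep\}$ and
$\{x_1+\ep<x<1-\ep\}$, where $\psi\ge0$ is a test function on $\Pi$. The sum
of the boundary terms tends to $0$ with $\ep$. Hence $d\omega_k\le0$ and
$d\omega_0=d\omega_n=0$ as distributions on $\Pi$. This gives (2), and it
gives locally Lipschitz functions $A,B$ which satisfy (1) and vanish on
$\{s\le t\}$. They are homogeneous of degree $p$.

\emph{The bounds.} Euler's identity gives $A=\alpha_*s^p$ in $\Sigma_2$.
Since $\partial_tA=-Q_n\le0$, it follows that $0\le A\le\alpha_*s^p$ for
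$s\ge0$. In $\Sigma_1$ we have $B=t^p-s^p$. In $\Sigma_2$ we have
$m\ge\kappa x_1^{p-1}=\frac n{n+1}\frac\kappa{\kappa_1}$, so the derivative of
$t^p-s^p-B$ along the leaves is
$$
ps^{p-1}\big(m-1+\alpha_*\kappa^{-n}\big)\ge
ps^{p-1}\Big(\frac n{n+1}\,\frac\kappa{\kappa_1}
+\frac1{n+1}\Big(\frac{\kappa_1}\kappa\Big)^n-1\Big)\ge0
$$
by the inequality of arithmetic and geometric means. Every leaf enters
$\Sigma_2$ through the ray $x=x_1$, hence $B\le t^p-s^p$ in $\Sigma_2$.

Finally $\eta=0$ along the leaf $t=\gamma(s)$, so for $0<s<1$ we have there
$dA=-\kappa^n\omega_0=(\gamma')^nd(s^p-\gamma^p)$. The integral in the
statement is thus $A(1,x_1)=\alpha_*$.
\end{proof}

For $p=1$ we put $\alpha_*=c_n$ and $\gamma(s)=ns/(n+1)$. The identity
$\int_0^1(\gamma')^nd(s^p-\gamma^p)=\alpha_*$ is then immediate. For all
$0<p\le1$, let
$$f_0(s)=\min(s,1),\qquad g_0=\gamma\circ f_0 .$$
Both functions belong to $\mathcal P$.

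\begin{thm}\label{power}
One has $\alpha(n,1)=c_n$, and $\alpha(n,p)=\kappa_1^n/(n+1)$ for $0<p<1$. If
$0<p\le1$, $u\in\mE_0(\W)$ and $v\le0$ is bounded and psh, then
\begin{equation}\label{key}
\int_\W(U^p-V^p)_+\,(dd^cv)^n\le\alpha(n,p)\,e_p(u).
\end{equation}
Equality holds for $u=u_{f_0}$ and $v=u_{g_0}$.
\end{thm}
\begin{proof}
We first prove \eqref{key} with $\alpha_*$ in place of $\alpha$. For $p=1$
this follows from Lemma \ref{picone} and \eqref{young}. For $p<1$, apply
Propositions \ref{chain} and \ref{calib} to $u$ and $v-\delta$, and let
$\delta\searrow0$.

Now let $\tilde\gamma$ be any competitor in \eqref{alpha}, and take
$u=u_{f_0}$, $v=u_{\tilde\gamma\circ f_0}$. By \eqref{radial}, $e_p(u)=1$ and
$$
\int_\W(U^p-V^p)(dd^cv)^n=\int_0^1(\tilde\gamma')^n\,d(s^p-\tilde\gamma^p).
$$
Thus $\alpha\le\alpha_*$. The choice $\tilde\gamma=\gamma$ gives
$\alpha=\alpha_*$ and the case of equality.
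\end{proof}

\begin{proof}[Proof of Theorem B]
The argument works for $0<p\le1$. Let $u,v\in\mE_0(\W)$, $a=e_p(u)$ and
$b=e_p(v)$. Applying \eqref{key} to $u$ and $\beta^{1/p}v$, we get
\begin{equation}\label{two}
\int_\W U^p(dd^cv)^n\le\inf_{\beta>0}\big(\beta b+\alpha\beta^{-n/p}a\big)
=D(n,p)\,a^{\frac p{n+p}}\,b^{\frac n{n+p}} .
\end{equation}
For $u=u_{f_0}$ and $v=u_{g_0}$ the left hand side is $b+\alpha a$, so
\eqref{two} is an equality. This proves the last assertion, with
$u_0=u_{f_0}$ and $u_1=\dots=u_n=u_{g_0}$.

By \cite[Theorem 5.5]{Ce 2}, for $\psi,u_1,\dots,u_n\in\mE_0(\W)$,
$$
\int_\W(-\psi)\,dd^cu_1\wedge\dots\wedge dd^cu_n\le
\prod_{j=1}^n\Big(\int_\W(-\psi)(dd^cu_j)^n\Big)^{1/n}.
$$
Let $u_0\in\mE_0(\W)$. As $p\le1$, the function $-(-u_0)^p$ is psh, and it is
the decreasing limit of $\max(-(-u_0)^p,ku_0)\in\mE_0(\W)$. So we may take
$\psi=-(-u_0)^p$, and \eqref{two} proves the theorem in $\mE_0(\W)$.

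Each $u_j\in\mE^p(\W)$ is the decreasing limit of functions
$u_j^k\in\mE_0(\W)$ with $e_p(u_j^k)\to e_p(u_j)$ \cite[Lemma 4.6]{B 1}. The
mixed measures of $u_1^k,\dots,u_n^k$ converge weakly \cite{Ce 2}, and
$(-u_0^l)^p$ is nonnegative and lower semicontinuous. We conclude by letting
$k\to\infty$ and then $l\to\infty$.
\end{proof}

\section{The convex weights}
A weight $\chi\in\mW_p$ is a superposition of truncated powers. Indeed, if
$\chi(t)=-H((-t)^p)$ and $\nu=-H''+H'(\infty)\delta_\infty$, then $\nu$ is a
positive measure on $(0,\infty]$ and
\begin{equation}\label{super}
h(t)=h(0)+\int\min(t^p,c)\,d\nu(c).
\end{equation}

\begin{thm}\label{weighted}
Let $0<p\le1$, $\chi\in\mW_p$, $u\in\mE_0(\W)$ and $v\in\mE(\W)$. Then for all
$\beta\ge1$,
$$
\int_\W\big(h(U)-\beta h(V)\big)_+(dd^cv)^n\le\alpha\,\beta^{-n/p}E_\chi(u).
$$
In particular, if $E_\chi(v)<\infty$, then
$\int_\W-\chi(u)(dd^cv)^n\le\Phi_p(E_\chi(u),E_\chi(v))$.
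\end{thm}
\begin{proof}
The integrand vanishes where $V\ge\sup U$. So we may replace $v$ by
$\max(v,-C)$ with $C>\sup U$, and assume that $v$ is bounded. Put
$u_c=\max(u,-c^{1/p})$ for $0<c\le\infty$. Then
$$
\min(U^p,c)-\beta\min(V^p,c)\le(U_c^p-\beta V^p)_+ ,
$$
since the left hand side is nonpositive when $V^p\ge c$. By \eqref{key},
applied to $u_c$ and $\beta^{1/p}v$, and by \eqref{trunc},
$$
\int_\W(U_c^p-\beta V^p)_+(dd^cv)^n\le
\alpha\beta^{-n/p}\int_\W\min(U^p,c)(dd^cu)^n .
$$
It remains to integrate with respect to $\nu$, using \eqref{super} and
$(1-\beta)h(0)\le0\le h(0)$.
\end{proof}

Thus $F_\chi\le\Phi_p$ for $\chi\in\mW_p$. We now describe weights for which
equality holds.

\begin{pro}\label{optimal}
Let $\chi\in\mW_p$. Assume that $h(\lambda_jt)/h(\lambda_j)\to t^p$ for all
$t\ge0$, along some sequence $\lambda_j>0$. Then
$F_\chi(a,b)=\Phi_p(a,b)$ whenever $n\alpha a\ge pb$.

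If in addition $h(\lambda t)/h(t)\to1$ as $t\to\infty$ for every $\lambda>0$,
then $F_\chi(a,b)=\Phi_p(a,b)$ for all $a,b>0$.
\end{pro}

The first hypothesis holds, with $\lambda_j\to0$, as soon as $H(0)=0$ and
$H'(0)<\infty$. Both hold for $h(t)=\log(1+t^p)$.

\begin{proof}
For $f,g\in\mathcal P$ put $[f,g]=\int h(f)\,d(-(g')^n)$, which equals
$\int_\W-\chi(u_f)(dd^cu_g)^n$ by \eqref{radial}. Let $\mathcal T_h$ be the
closure of the set of triples $([f,f],[g,g],[f,g])$. Replacing $f(s),g(s)$ by
$f(\lambda s),g(\lambda s)$ multiplies the triple by $\lambda^n$. So
$\mathcal T_h$ is a cone, and $F_\chi(a,b)\ge M$ whenever
$(a,b,M)\in\mathcal T_h$ with $a,b>0$.

For the weight $t^p$, the pairs $(\lambda f_0,g_0)$ give equality in
\eqref{two} and realize every ratio $a/b$. Hence
\begin{equation}\label{triple}
\big(a,\ b,\ D(n,p)\,a^{\frac p{n+p}}b^{\frac n{n+p}}\big)\in\mathcal T_{t^p},
\qquad\forall a,b>0 .
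\end{equation}
By monotonicity, $h(\lambda_jt)/h(\lambda_j)\to t^p$ locally uniformly. So the
$h$-triple of $(\lambda_jf,\lambda_jg)$, divided by $\lambda_j^nh(\lambda_j)$,
tends to the $t^p$-triple of $(f,g)$. Thus
$\mathcal T_{t^p}\subset\mathcal T_h$, which proves the first assertion.

For the second one, fix $b',\ep>0$ and $f,g\in\mathcal P$, constant on
$[T,\infty)$. For large $y$ put $c=(b'/h(y))^{1/n}$, $R=y/c>T$ and
$$
\tilde f(s)=f(s)+\ep c\min(s,R),\qquad\tilde g(s)=g(s)+c\min(s,R).
$$
Let $y\to\infty$, so that $c\to0$. The contribution of $(0,T]$ to the triple
of $(\tilde f,\tilde g)$ tends to the triple of $(f,g)$. The only other
contribution comes from the point $R$, and it equals
$$
c^n\big(\ep^nh(f(T)+\ep y),\ h(g(T)+y),\ h(f(T)+\ep y)\big)
\longrightarrow(\ep^nb',b',b').
$$
Letting $\ep\to0$ we get $\mathcal T_h+(0,b',b')\subset\mathcal T_h$. Now let
$b>b_1:=n\alpha a/p$. By \eqref{triple} we have
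$(a,b_1,b_1+\alpha a)\in\mathcal T_h$. Taking $b'=b-b_1$ gives
$(a,b,b+\alpha a)\in\mathcal T_h$.
\end{proof}

We turn to an arbitrary convex weight.

\begin{proof}[Proof of Theorem C]
The pair $(xf_0,yf_0)$ has the triple $(x^nh(x),y^nh(y),y^nh(x))$. This shows
that \eqref{elem} is necessary.

Assume \eqref{elem}, and let $u,v\in\mE_0(\W)$ be nonzero. Use \eqref{super}
with $p=1$, and put $\Theta(t)=\int\min(t,c)^{n+1}d\nu(c)$. Lemma
\ref{picone}, applied to $\max(u,-c)$, and \eqref{trunc} give
\begin{equation}\label{theta}
\int_\W\Theta(U)\,V^{-n}(dd^cv)^n\le E_\chi(u).
\end{equation}
For $t,x>0$ we have $\min(t,c)-\min(x,c)\le c_n\min(t,c)^{n+1}x^{-n}$. This is
trivial if $x\ge c$, and it is \eqref{young} otherwise. Integration in $c$
yields $h(t)-h(x)\le c_n\Theta(t)x^{-n}$. Given $t>0$, choose $x>0$ with
$h(t)=(1+c_n)h(x)$. Then $x^nh(x)\le\Theta(t)$, and \eqref{elem} gives
$$
h(t)\le(1+c_n)\big(\tau\,\Theta(t)\,y^{-n}+\beta h(y)\big),\qquad\forall t,y>0 .
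$$
Take $t=U$ and $y=V$, integrate against $(dd^cv)^n$, and use \eqref{theta}.
\end{proof}

For $h(t)=t^p$, Young's inequality gives \eqref{elem} with $\tau=p/(n+p)$ and
$\beta=n/(n+p)$. Comparing with \eqref{triple} at $a=b$, we see that
$$D(n,p)\le1+c_n\le5/4,\qquad 0<p\le1 .$$
Theorem C also tells which exponents are possible for a given weight.

\begin{cor}
Let $\chi$ be a convex weight with $\chi(0)=0$, and let $p>0$. Then
$F_\chi(a,1)=O(a^{p/(n+p)})$ as $a\to\infty$ if and only if there is $C$ such
that $h(\lambda y)\le C\lambda^ph(y)$ for all $\lambda\ge1$ and $y>0$.
\end{cor}
\begin{proof}
Under the condition on $h$, \eqref{elem} holds with $\tau=\lambda^{-n}$ and
$\beta=C\lambda^p$, as one sees by separating the cases $x\ge\lambda y$ and
$x<\lambda y$. Take $\lambda=a^{1/(n+p)}$ in Theorem C.

Conversely, put $M=h(\lambda y)/h(y)\ge1$. The pair $(\lambda yf_0,yf_0)$
shows that $(\lambda^nM,1,M)\in\mathcal T_h$. Hence
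$M\le C'(\lambda^nM)^{p/(n+p)}$, that is, $M\le C\lambda^p$.
\end{proof}

\section{The range of the operator $(dd^c\cdot)^n$}
Together with Proposition \ref{optimal}, the next statement proves Theorem A.
We use the following facts from \cite[Theorem 4.5, Proposition 4.9]{B 1} (and
\cite{BGZ} when $\chi(0)<0$). A function $\f\in\mE_\chi(\W)$ belongs to
$\mE(\W)$, satisfies $E_\chi(\f)<\infty$, and is determined within
$\mE_\chi(\W)$ by $(dd^c\f)^n$.

\begin{thm}
Let $0<p\le1$, $\chi\in\mW_p$, and let $\mu$ be a positive Borel measure on
$\W$. Then the assertions below are equivalent:
\begin{enumerate}
\item $\mu=(dd^c\f)^n$ for a unique $\f\in\mE_\chi(\W)$;
\item for some $b\ge0$, $\int_\W-\chi(u)\,d\mu\le\Phi_p(E_\chi(u),b)$ for all
$u\in\mE_0(\W)$.
\end{enumerate}
In that case the least $b$ in {\rm(2)} satisfies
$(1-\alpha)E_\chi(\f)\le b\le E_\chi(\f)$.
\end{thm}
\begin{proof}
By Theorem \ref{weighted}, (1) implies (2) with $b=E_\chi(\f)$.

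For the converse we follow the approximation scheme of \cite{Ce 1} and
\cite{B 1}. It needs only the consequence
\begin{equation}\label{lin}
\int_\W-\chi(u)\,d\mu\le b+\alpha E_\chi(u),\qquad\forall u\in\mE_0(\W),
\end{equation}
of (2), in which $\alpha<1$ (compare \cite[Theorem 3.1]{Q}).

By \eqref{lin}, $\mu$ is finite on compact sets. Let $K$ be a compact
pluripolar set, $O\Subset\W$ an open neighborhood of $K$, and
$u_O\in\mE_0(\W)$ the relative extremal function of $O$. Applying \eqref{lin}
to $su_O$ with $s>0$, we get
$$
h(s)\mu(K)\le b+\alpha\,h(s)s^n\,\mathrm{Cap}_\W(O).
$$
The capacity can be made arbitrarily small, so $\mu(K)\le b/h(s)$ for every
$s>0$. Hence $\mu$ vanishes on pluripolar sets.

By \cite[Theorem 5.11]{Ce 2} we can write $\mu=f(dd^c\psi)^n$ with
$\psi\in\mE_0(\W)$ and $f\ge0$. The subsolution theorem \cite{K} provides
$\f_j\in\mE_0(\W)$ with $(dd^c\f_j)^n=\min(f,j)(dd^c\psi)^n$, and this
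sequence decreases by the comparison principle. From \eqref{lin} we get
$E_\chi(\f_j)\le b+\alpha E_\chi(\f_j)$, so $E_\chi(\f_j)\le b/(1-\alpha)$. By
\cite[Lemma 2.1]{B 1},
$$
s^n\,\mathrm{Cap}_\W(\{\f_j<-2s\})\le\int_{\{\f_j<-s\}}(dd^c\f_j)^n
\le\frac b{(1-\alpha)h(s)},
$$
so $\f=\lim\f_j$ is not identically $-\infty$. Therefore $\f\in\mE_\chi(\W)$,
and $(dd^c\f)^n=\mu$ since the operator is continuous along decreasing
sequences in $\mE(\W)$. Finally, monotone convergence gives
$E_\chi(\f)=\lim E_\chi(\f_j)\le b/(1-\alpha)$.
\end{proof}

\begin{thebibliography}{DDL}

\bibitem[AC]{AC} P.~\AA HAG \& R.~CZY\.Z: An inequality for the beta function
with application to pluripotential theory. J. Inequal. Appl. (2009), Art. ID
901397.

\bibitem[ACP]{ACP} P.~\AA HAG \& R.~CZY\.Z \& H.H.~PHAM: Concerning the energy
class $\mE_p$ for $0<p<1$. Ann. Polon. Math. {\bf 91} (2007), 119--130.

\bibitem[BT 1]{BT 1} E.~BEDFORD \& B.A.~TAYLOR: A new capacity for
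plurisubharmonic functions. Acta Math. {\bf 149} (1982), 1--40.

\bibitem[BT 2]{BT 2} E.~BEDFORD \& B.A.~TAYLOR: Fine topology, \v Silov
boundary, and $(dd^c)^n$. J. Funct. Anal. {\bf 72} (1987), 225--251.

\bibitem[B 1]{B 1} S.~BENELKOURCHI: Weighted pluricomplex energy. Potential
Anal. {\bf 31} (2009), 1--20. Statements are numbered as in arXiv:0806.4850.

\bibitem[B 2]{B 2} S.~BENELKOURCHI: Weighted pluricomplex energy II.
arXiv:1708.00371.

\bibitem[BGZ]{BGZ} S.~BENELKOURCHI \& V.~GUEDJ \& A.~ZERIAHI: Plurisubharmonic
functions with weak singularities. arXiv:0802.3265.

\bibitem[Ce 1]{Ce 1} U.~CEGRELL: Pluricomplex energy. Acta Math. {\bf 180}
(1998), 187--217.

\bibitem[Ce 2]{Ce 2} U.~CEGRELL: The general definition of the complex
Monge-Amp\`ere operator. Ann. Inst. Fourier {\bf 54} (2004), 159--179.

\bibitem[CP]{CP} U.~CEGRELL \& L.~PERSSON: An energy estimate for the complex
Monge-Amp\`ere operator. Ann. Polon. Math. {\bf 67} (1997), 95--102.

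\bibitem[DDL]{DDL} T.~DARVAS \& E.~DI NEZZA \& C.H.~LU: Relative pluripotential
theory on compact K\"ahler manifolds. arXiv:2303.11584.

\bibitem[Dem]{Dem} J.-P.~DEMAILLY: Mesures de Monge-Amp\`ere et mesures
pluriharmoniques. Math. Z. {\bf 194} (1987), 519--564.

\bibitem[DV]{DV} DO DUC THAI \& D.-V.~VU: Complex Monge-Amp\`ere equations with
solutions in finite energy classes. arXiv:2010.08619.

\bibitem[GZ]{GZ} V.~GUEDJ \& A.~ZERIAHI: The weighted Monge-Amp\`ere energy of
quasiplurisubharmonic functions. J. Funct. Anal. {\bf 250} (2007), 442--482.

\bibitem[K]{K} S.~KO\L ODZIEJ: The range of the complex Monge-Amp\`ere
operator II. Indiana Univ. Math. J. {\bf 44} (1995), 765--782.

\bibitem[LZ]{LZ} C.H.~LU \& A.~ZERIAHI: A new approach to the Monge-Amp\`ere
eigenvalue problem. arXiv:2507.18409.

\bibitem[P]{P} L.~PERSSON: A Dirichlet principle for the complex
Monge-Amp\`ere operator. Ark. Mat. {\bf 37} (1999), 345--356.

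\bibitem[Q]{Q} HOANG NHAT QUY: The complex Monge-Amp\`ere equation in the
Cegrell's classes. arXiv:2312.01331.

\bibitem[S]{S} M.~SALOUF: Degenerate complex Monge-Amp\`ere equations with
non-K\"ahler forms in bounded domains. arXiv:2303.04897.

\end{thebibliography}
\end{document}
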